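\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\stream}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Fo}{\mathsf{F_0}}
\newcommand{\thresh}{\mathsf{thresh}}
\newcommand{\Fail}{\mathsf{Fail}}
\newcommand{\Error}{\mathsf{Error}}

\title{Distinct Elements in Streams: Look at the First Mistake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Vinodchandran and Meel showed that a short sampling algorithm
approximates the number of distinct elements in a stream. Their proof, and the
simpler one by Karayel, Watt, Khu, Meel and Tan, need one probabilistic
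argument to keep the sampling rate high and another to show that a high rate
gives an accurate estimate. We observe that the first argument can be dropped:
when the running estimate first goes wrong, the rate is necessarily still high.
What remains is Markov's inequality for one explicit product. The resulting
proof is self-contained, leaves the algorithm and its constants unchanged, and
shows that the estimate is accurate throughout the stream.
\end{abstract}

\section{Introduction}

Let $\stream=\langle a_1,\ldots,a_m\rangle$ be a nonempty stream over $[n]$,
and write $\Fo=|\{a_1,\ldots,a_m\}|$. The Distinct Elements problem asks us to
approximate $\Fo$ in one pass and with little memory.

\begin{problem}
On input $\stream$ and $0<\varepsilon,\delta<1$, compute an
\emph{$(\varepsilon,\delta)$-approximation} of $\Fo$: a value $c$ that satisfies
$|c-\Fo|\le\varepsilon\Fo$ with probability at least $1-\delta$.
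\end{problem}

The algorithm of Chakraborty, Vinodchandran and Meel~\cite{CVM} solves this
problem by keeping a random sample and halving the sampling rate whenever the
sample fills up. Since the rate depends on the sample, the Chernoff bound does
not apply directly. The original proof couples the algorithm with a family of
fixed-rate samplers. The simplest earlier proof we know, by Karayel, Watt, Khu,
Meel and Tan~\cite{ITP,AFP}, replaces the coupling with an invariant that ranges
over sets of elements and concave functions. Both proofs bound separately the
probability that the rate gets too low.

We avoid that step by proving more, namely that the estimate is accurate at all
times. It is then enough to look at the first mistake. Every earlier halving
was triggered by an accurate estimate, so the rate cannot yet be too low. The
one tail bound that is left uses a product taken from~\cite{ITP}. We restrict
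this product to last occurrences, which lets us bound its mean directly,
without their general invariant. Section~\ref{sec:related} has a fuller
comparison. Throughout, $\log$ has base $2$ and $\ln$ has base $e$.

\section{A Simple Proof}

\begin{algorithm}[ht]
\caption{The $\Fo$-Estimator of~\cite{CVM}}\label{algo}
\begin{algorithmic}[1]
\Statex \textbf{Input} $\stream=\langle a_1,\ldots,a_m\rangle$, $\varepsilon$, $\delta$
\State $p\gets1$; $\X\gets\emptyset$;
       $\thresh\gets\lceil\frac{12}{\varepsilon^2}\log\frac{8m}{\delta}\rceil$
\For{$i=1$ to $m$}
  \State Remove $a_i$ from $\X$ if it is present\label{line:drop}
  \State Insert $a_i$ into $\X$ with probability $p$\label{line:pick}
  \If{$|\X|=\thresh$}
    \State Discard the members of $\X$ independently, each with probability
           $\frac12$\label{line:thin}
    \State $p\gets p/2$\label{line:halve}
    \State \textbf{if} $|\X|=\thresh$ \textbf{then} output $\bot$ and stop\label{line:fail}
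  \EndIf
\EndFor
\State Output $|\X|/p$
\end{algorithmic}
\end{algorithm}

In Algorithm~\ref{algo}, we call $p$ the \emph{rate}, $|\X|/p$ the
\emph{estimate}, and an execution of lines~\ref{line:thin}--\ref{line:halve} a
\emph{halving}. Iteration $j$ has two \emph{checkpoints}, one just after
line~\ref{line:pick} and one at the end of the iteration. The \emph{count} of
either checkpoint is $d=|\{a_1,\ldots,a_j\}|$, which is not random. A checkpoint
is \emph{wrong} if the estimate there differs from its count $d$ by more than
$\varepsilon d$.

\subsection{Theoretical Analysis}

Besides Markov's inequality and the union bound, we use two textbook
inequalities.

\begin{fact}\label{fact}
If $-1<\theta<1$ and $0\le x\le1$, then
\[
\textup{(a)}\quad(1+\theta)^x\le1+\theta x,
\qquad\qquad
\textup{(b)}\quad(1+\theta)\ln(1+\theta)-\theta\ge\theta^2/3 .
\]
\end{fact}

\noindent
In (a), the left side is convex in $x$, and equality holds at $x=0$ and $x=1$.
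In (b), the left side and its derivative vanish at $0$, and its second
derivative is $\frac1{1+\theta}\ge1-\theta$. It is therefore at least
$\theta^2/2-\theta^3/6\ge\theta^2/3$.

\begin{theorem}[\cite{CVM}]\label{thm}
Let $\stream$ be any stream and let $0<\varepsilon,\delta<1$. Then
Algorithm~\ref{algo} returns an $(\varepsilon,\delta)$-approximation of $\Fo$,
and its worst-case space is
$O\bigl(\frac1{\varepsilon^2}\cdot\log n\cdot(\log m+\log\frac1\delta)\bigr)$.
\end{theorem}

\begin{proof}
The algorithm stores at most $\thresh$ elements of $\lceil\log n\rceil$ bits
each. The index $i$ and the exponent $\log(1/p)\le m$ take $O(\log m)$ more
bits. This gives the space bound.

For correctness, let the run ignore line~\ref{line:fail}, so that it always
passes through all $2m$ checkpoints. The following events, and the three claims
below, refer to this run.
\begin{description}
\item[$\Fail$:] some halving discards nothing.
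\item[$\Error$:] some checkpoint is wrong.
\end{description}
If neither event occurs, then line~\ref{line:fail} would never have stopped the
run, and the output is within $\varepsilon\Fo$ of $\Fo$. Put
$\eta=e^{-\varepsilon^2\thresh/12}$, so that $\eta\le\frac{\delta}{8m}$.
Claim~\ref{cl:fail} gives $\Pr[\Fail]\le m\eta$. By Claim~\ref{cl:first},
$\Error$ implies that the event of Claim~\ref{cl:tail} occurs at one of the $2m$
checkpoints, so $\Pr[\Error]\le4m\eta$. The total is at most $5m\eta<\delta$.
\end{proof}

\begin{claim}\label{cl:fail}
$\Pr[\Fail]\le m\eta$.
\end{claim}

\begin{proof}
In each of the $m$ iterations, a halving that discards nothing has probability
at most $2^{-\thresh}\le\eta$.
\end{proof}

\begin{claim}\label{cl:first}
If the first wrong checkpoint has count $d$ and rate $p$, then
$p\ge\frac{\thresh}{4d}$.
\end{claim}

\begin{proof}
The estimate is exact until the first halving, so a halving has taken place.
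At the checkpoint just before the most recent one, the estimate was
$\thresh/(2p)$. That checkpoint was not wrong, and its count was at most $d$.
Hence $\thresh/(2p)\le(1+\varepsilon)d\le2d$.
\end{proof}

\begin{claim}\label{cl:tail}
Fix a checkpoint with count $d$, and let $q=\frac{\thresh}{4d}$. The probability
that this checkpoint is wrong and has rate $p\ge q$ is at most $2\eta$.
\end{claim}

\begin{proof}
Assume $q\le1$, since otherwise the event is empty. Fix
$\theta\in\{\varepsilon,-\varepsilon\}$ and put $t=\theta q$. Let the checkpoint
belong to iteration $j$. Call an element \emph{settled} once
lines~\ref{line:drop}--\ref{line:pick} have processed its last occurrence in
$a_1,\ldots,a_j$. From the start of the run to the checkpoint, let $N$ be the
current number of settled elements in $\X$, and follow the quantity
\[
W=\begin{cases}(1+t/p)^N&\text{if }p\ge q,\\ 0&\text{if }p<q.\end{cases}
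\]
It starts at $1$, is nonnegative because $|t|<q$, and stays at $0$ once $p<q$.
Line~\ref{line:drop} never removes a settled element. So, given the run so far
with $p\ge q$, only two kinds of step can change $W$.
\begin{itemize}
\item \emph{An element becomes settled.} It enters $\X$ with probability $p$,
so $W$ is multiplied on average by $(1-p)+p\,(1+t/p)=1+t$.
\item \emph{A halving.} If $p/2<q$, then $W$ drops to $0$. Otherwise each of
the $N$ factors $1+t/p$ independently becomes $1$ or $1+2t/p$ with equal
probability, so $W$ is unchanged on average.
\end{itemize}
There are exactly $d$ steps of the first kind, at positions fixed by the
stream. Thus, at the checkpoint,
\[
\mathbb{E}[W]\le(1+t)^d\le e^{\theta qd}.
\]

At the checkpoint we also have $N=|\X|$. Suppose that $p\ge q$ and that the
estimate is too high (if $\theta=\varepsilon$) or too low (if
$\theta=-\varepsilon$). Then Fact~\ref{fact}(a) with $x=q/p$ gives
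\[
W=(1+\theta q/p)^{|\X|}\ge(1+\theta)^{q|\X|/p}\ge(1+\theta)^{(1+\theta)qd}.
\]
(For $\theta=-\varepsilon$, the last step holds because the base is below $1$.)
By Markov's inequality and Fact~\ref{fact}(b), this has probability at most
\[
\left(\frac{e^{\theta}}{(1+\theta)^{1+\theta}}\right)^{qd}
\le e^{-\varepsilon^2qd/3}=\eta .
\]
Adding the bounds for the two values of $\theta$ proves the claim.
\end{proof}

The proof gives slightly more than Theorem~\ref{thm} states. With probability
at least $1-\delta$, the estimates for all prefixes of the stream have relative
error at most $\varepsilon$ simultaneously. Moreover, this holds for any integer
$\thresh\ge\frac{12}{\varepsilon^2}\ln\frac{5m}{\delta}$, which includes the
threshold $\lceil\frac{12}{\varepsilon^2}\ln\frac{6m}{\delta}\rceil$ verified
in~\cite{AFP}.

\section{Bibliographic Remarks}\label{sec:related}

The algorithmic study of Distinct Elements goes back to Flajolet and
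Martin~\cite{FM85}. A long line of hashing-based work, including that of Alon,
Matias and Szegedy~\cite{AMS99} and of Gibbons and Tirthapura~\cite{GT01}, led
to the space-optimal algorithms of Kane, Nelson and Woodruff~\cite{KNW10} and
B\l{}asiok~\cite{B18}. Algorithm~\ref{algo} spends more space but needs no hash
functions. It grew out of work on unions of sets~\cite{MVC21}, and
Knuth~\cite{Knuth} later gave an unbiased variant.

Theorem~\ref{thm}, the treatment of $\bot$ (including Claim~\ref{cl:fail}), and
the cutoff $\thresh/(4\Fo)$ for the rate are due to Chakraborty, Vinodchandran
and Meel~\cite{CVM}. Their proof constructs a sampler for every rate $2^{-k}$
and couples the algorithm to these samplers. It then applies the Chernoff bound
across all times to control the rate, and across all admissible rates to control
the output. The proof above needs neither the samplers nor the sum over rates.

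The closest work is that of Karayel, Watt, Khu, Meel and Tan~\cite{ITP,AFP}, who
removed the coupling and verified their proof in Isabelle. They show by
induction that
\[
\mathbb{E}\Bigl[\,\prod_{a\in S}\varphi\bigl(\mathbf{1}[a\in\X]/p\bigr)\Bigr]
\le\varphi(1)^{|S|}
\]
for all sets $S$ of elements seen so far and for nonnegative concave $\varphi$.
From this invariant and a version cut off at $p\ge q$, they derive three bounds
by the Cram\'er--Chernoff method: one for a low rate and one for each tail. The
idea behind Claim~\ref{cl:tail} is theirs. At the checkpoint, $W$ is their
cut-off product for an affine $\varphi$, and they too pass from the product to
an exponential moment. Their framework also covers other subsampling rules,
which we do not treat.

Our proof removes two parts of theirs. First, the probabilistic bound for a low
rate is replaced by the deterministic Claim~\ref{cl:first}. Second, counting
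only settled elements makes the deletions in line~\ref{line:drop} invisible, so
a single running quantity replaces the invariant over all $S$ and $\varphi$.
Neither device is new in itself. Examining the first time a process goes astray
is a standard argument, and line~\ref{line:drop} was designed so that only the
latest occurrence of an element matters~\cite{MVC21,CVM}. The contribution of
this note is their use to shorten the analysis.

\end{document}
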